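# Two equations for the optimal shortcuts of a convex cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Carufel, Grimm, Maheshwari and Smid proved that a convex polygon has a "balanced" pair of shortcuts minimizing its continuous diameter, and that such a pair can be found in linear time. We give a short, self-contained proof. When a chord is described by the midpoint and length of its arc, balance becomes two symmetric equations. Their solvability is a fixed-point statement on an interval. Uniqueness and monotonicity of the solution follow together from the triangle inequality, and optimality follows from one lower bound valid for every placement of two chords. We also reprove the companion theorems on non-convex cycles and on paths.

## 1. The theorem and what is new

Let $C$ be a polygonal cycle of length $2L$ in the plane. A *chord* joins any two points of $C$ and has its Euclidean length. It is a *shortcut* if it is shorter than the distance between its endpoints along $C$. Chords are added to $C$ as new edges, and crossings do not create vertices. The *diameter* of the resulting network is the largest distance between any two of its points, including points inside edges and chords. We call $C$ *convex* if it bounds a convex set with nonempty interior.

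Suppose the endpoints of chords $pq$ and $rs$ *alternate*, that is, occur in the cyclic order $p,r,q,s$, with coincidences allowed. Following [1], we name four cycles:

- the *bowtie* consists of both chords and the arcs $pr$ and $qs$;
- the *hourglass* consists of both chords and the arcs $rq$ and $sp$;
- each of the two *splits* consists of one chord and the longer arc between its endpoints.

**Main Theorem** ([1, Theorems 3.12 and 4.5]). *Every convex cycle with $n$ vertices has two alternating shortcuts that minimize the diameter over all pairs of chords, and for which the bowtie, the hourglass and both splits have length twice the diameter and contain a diametral pair. These shortcuts can be computed in $O(n)$ time.*

As in [1], we use a real RAM on which constant-size optimization problems given by polynomial equations and inequalities are solved in constant time.

**Previous work.** The only proof I know is the original one [1]. It first reduces non-alternating pairs to alternating ones. It then equalizes the four cycles by a sequence of sliding operations, eight in Lemma 3.9 alone, checking that the chords remain useful shortcuts. Balanced configurations are constructed by two nested intermediate-value arguments, and their monotonicity is proved by a case analysis on the signs of the endpoint displacements.

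Later work treats other inputs. Bae et al. [2] find the optimal diameter of the circle with up to seven shortcuts. De Carufel et al. [3] find one optimal shortcut for a tree in $O(n\log n)$ time.

**What is new.** The contribution is the proof, which has two new ingredients.

1. A lower bound for arbitrary pairs of chords (Lemma 3) lets us compare any pair directly with a balanced one. The reduction to alternating pairs and the sliding operations are no longer needed.
2. Balance is written as the two equations (2) below. One inequality then gives uniqueness, continuity and monotonicity of the balanced configuration.

No result of [1] is assumed, but several of its ideas are reused. These are the four cycles, the sweep started by binary search, and the points for which a chord is useless (its "unaffected region", called the "umbra" in [2]). Lemma 4(i) is also used in [1], without a proof. For the circle, the symmetric solution of (2) is the two-shortcut optimum of [2]. Modifying a network without increasing its diameter, as in Lemma 3, is a familiar device; see for example [4].

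## 2. Coordinates

Parametrize $C$ at unit speed by a $2L$-periodic map $\gamma$, and name points by their parameters. Let $d$ denote distance along $C$. For $0\le a\le 2L$, write $\langle m,a\rangle$ for the arc $[m-a/2,\,m+a/2]$. Its chord has length

$$f(m,a)=|\gamma(m+a/2)-\gamma(m-a/2)|.$$

The arc *saves* $a-f(m,a)\ge0$, and it is *straight* if it saves nothing. A *corner* is a point that is not interior to any straight arc. Every chord has two arcs, $\langle m,a\rangle$ and $\langle m+L,2L-a\rangle$. We call $m$ and $m+L$ the *centres* of the chord.

For arcs $[p,q]=\langle m,a\rangle$ and $[p',q']=\langle m',a'\rangle$, the triangle inequality gives

$$|f(m,a)-f(m',a')|\le |p-p'|+|q-q'|=\max\{2|m-m'|,\ |a-a'|\}.\tag{1}$$

In particular, *enlarging an arc never decreases its saving.*

Put $m^+=m+L/2$. A triple $(m,a,b)$ with $a,b\in[0,L]$ stands for the chords of the two arcs

$$[p,q]=\langle m,a\rangle,\qquad [r,s]=\langle m^+,b\rangle .$$

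Call the triple *balanced* if

$$\boxed{\,f(m,a)=L-b,\qquad f(m^+,b)=L-a.\,}\tag{2}$$

Both arcs of a balanced triple save $a+b-L$, so $a+b\ge L$. For convex $C$ we will show that each $m$ has exactly one balanced triple $(m,a(m),b(m))$, and that

$$\text{optimal diameter}=\min_m\ \frac{3L-a(m)-b(m)}2 .\tag{3}$$

## 3. Two bounds on the diameter

This section does not use convexity.

**Lemma 1 (upper bound).** *Let $a,b\le L\le a+b$, and let $\ell_1=f(m,a)$ and $\ell_2=f(m^+,b)$. The chords of $(m,a,b)$ alternate, and the diameter they give is at most $W/2$, where*

$$W=\max\{L+\ell_1+\ell_2,\ \ 2L-a+\ell_1,\ \ 2L-b+\ell_2\}.$$

*The first term is the length of both the bowtie and the hourglass. The other two are the lengths of the splits.*

*Proof.* The arcs $pr$, $rq$, $qs$, $sp$ have the nonnegative lengths

$$\frac{L+a-b}2,\quad \frac{a+b-L}2,\quad \frac{L+b-a}2,\quad \frac{3L-a-b}2 .\tag{4}$$

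Opposite arcs sum to $L$, which gives the lengths of the bowtie and hourglass. The network is a $K_4$ on $p,r,q,s$, possibly with edges of length zero. Two adjacent edges lie on a triangle. Each triangle is a chord with one of its arcs, so it is no longer than a split. Two opposite edges lie on the bowtie or the hourglass. Hence any two points lie on a closed walk of length at most $W$. ∎

**Corollary 2.** *Unless $C$ is a segment traversed twice, some two shortcuts give diameter less than $L$.*

*Proof.* The cycle has at least three corners, so two of them are at distance less than $L$ along $C$. Take an arc of length $L$ with both in its interior, and split it strictly between them. This gives non-straight arcs $\langle m,a\rangle$ and $\langle m^+,b\rangle$ with $a+b=L$. Thus $W<2L$. ∎

**Lemma 3 (lower bound).** *Suppose two arbitrary chords, of lengths $\ell_1$ and $\ell_2$, give diameter $L-\sigma/2$ with $\sigma>0$. Then:*

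(i) *both arcs of chord $i$ have length at least $\ell_i+\sigma$;*

(ii) *$2d(m_1,m_2)\ge \ell_1+\ell_2+\sigma$ for every choice of centres $m_1,m_2$ of the two chords.*

*Proof.* Call a chord $xy$ of length $\ell$ *idle* for $z\in C$ if $|d(z,x)-d(z,y)|\le \ell$. If both chords are idle for $z$, then $d(z,\cdot)$ changes by at most the distance travelled, both along $C$ and across either chord. So $z$ remains at distance $L$ from its antipode.

A centre is equidistant from $x$ and $y$, so the chord is idle for all points within $\ell/2$ of a centre. It is idle for every point if one of its arcs has length $\ell$. Therefore:

> $(*)$ The diameter is at least half the length of the cycle if some chord is as long as one of its arcs, or if $2d(m_1,m_2)\le\ell_1+\ell_2$.

This argument uses only edge lengths. So $(*)$ also holds in the abstract network obtained by shortening parts of $C$ by a total of $\varepsilon$ while keeping $\ell_1,\ell_2$ fixed. Shortening cannot increase the diameter. If it produces one of the situations in $(*)$, then $L-\sigma/2\ge L-\varepsilon/2$, that is, $\varepsilon\ge\sigma$.

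For (i), shorten the arc in question to length $\ell_i$.

For (ii), consider the arcs of the two chords centred at $m_1$ and $m_2$. If they have disjoint interiors, then $2d(m_1,m_2)$ is at least the sum of their lengths, and (i) suffices. The same holds if their complementary arcs have disjoint interiors, since $d(m_1+L,m_2+L)=d(m_1,m_2)$.

Otherwise, cut $C$ at a point outside both arcs. They become overlapping intervals $[p,q]$ and $[r,s]$. The stretch between $p$ and $r$ does not overlap the stretch between $q$ and $s$. Hence $\mu=|(r-p)+(s-q)|$ is at most $2L$, and so equals $2d(m_1,m_2)$. Since $\mu$ is the sum or difference of the lengths of the two stretches, we can reduce it by any $\varepsilon\in[0,\mu]$ by shortening them by a total of $\varepsilon$. (For a difference, shorten only the longer one.) Taking $\varepsilon=\max\{0,\mu-\ell_1-\ell_2\}$ produces the second situation in $(*)$. Thus $\varepsilon\ge\sigma>0$, which is (ii). ∎

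Given any centres, we may number the chords and choose parameters so that $0\le m_2-m_1\le L$. Applying (ii) to $m_1,m_2$ and to $m_1+L,m_2$ then gives

$$2|m_2-m_1^+|\le L-\ell_1-\ell_2-\sigma.\tag{5}$$

## 4. Proof of the Main Theorem

In this section $C$ is convex. We need two elementary consequences.

**Lemma 4.**

(i) *For fixed $m$, the function $a\mapsto f(m,a)$ on $[0,2L]$ is first nondecreasing and then nonincreasing.*

(ii) *If $a\le L$ and $\langle m,a\rangle$ is not straight, then (1) is strict for all $(m',a')\ne(m,a)$.*

*Proof.* (i) The function is Lipschitz, and for almost every $a$ the curve has tangents at both ends of the arc. Let $\alpha,\beta\in[0,\pi]$ be the interior angles at these ends of the convex region bounded by the arc and its chord. Then

$$\frac{\partial f}{\partial a}=\frac{\cos\alpha+\cos\beta}2 ,$$

which is nonnegative exactly when $\alpha+\beta\le\pi$. By the angle sum, $\alpha+\beta$ is the total turning of the arc, and this is nondecreasing in $a$.

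(ii) Neither arc of the chord is straight, so by convexity the line through the chord meets $C$ only at its two endpoints. Equality in the triangle inequality (1) would require each endpoint that moves along $C$ to move along this line. This is impossible. ∎

### Step 1: Existence

Fix $m$. Since $0\le f\le L$, the continuous map

$$\Phi_m(a)=L-f\bigl(m^+,\,L-f(m,a)\bigr)$$

sends $[0,L]$ into itself, so it has a fixed point. Its fixed points $a$, with $b=L-f(m,a)$, are exactly the solutions of (2).

### Step 2: Uniqueness and monotonicity

We claim that any two balanced triples satisfy

$$\max\{|a-a'|,\ |b-b'|\}\le 2|m-m'|.\tag{6}$$

Suppose not. By symmetry, assume $a'-a\ge|b'-b|$ and $a'-a>2|m'-m|$. By (2) and (1),

$$0<a'-a=f(m^+,b)-f(m'^+,b')\le\max\{2|m-m'|,\ |b-b'|\}\le a'-a .$$

So (1) holds with equality, and Lemma 4(ii) shows that $\langle m^+,b\rangle$ and $\langle m'^+,b'\rangle$ are straight. The two arcs of a balanced triple have equal savings, so all four arcs are straight and $a+b=L$.

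Thus $\langle m,a\rangle$ and $\langle m^+,b\rangle$ meet end to end. Their junction is not a corner, because $a'-a>2|m'-m|$ places it in the interior of the straight arc $\langle m',a'\rangle$. Together they form a straight arc of length $L$. This forces $C$ to be a segment traversed twice, a contradiction.

By (6), the solution $(a(m),b(m))$ is unique, hence $2L$-periodic, and both coordinates are $2$-Lipschitz. Therefore the four endpoints

$$m\pm a(m)/2,\qquad m^+\pm b(m)/2$$

are continuous and nondecreasing in $m$. Each goes once around $C$ as $m$ runs through $[0,2L]$.

### Step 3: Optimality

Let $\sigma^*=\max_m\,(a(m)+b(m)-L)$. For a balanced triple, all three terms of $W$ equal $3L-a-b$. By Lemma 1, a maximizing triple gives diameter at most $L-\sigma^*/2$.

Conversely, suppose two chords of lengths $\ell_1,\ell_2$ give diameter $L-\sigma/2$ with $\sigma>0$. We show that $\sigma\le\sigma^*$.

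Let $m_i$ be a centre of chord $i$. By Lemma 3(i), its arc has length between $\ell_i+\sigma$ and $2L-\ell_i-\sigma$. By Lemma 4(i), at least one of

$$f(m_i,\ \ell_i+\sigma)\qquad\text{and}\qquad f(m_i,\ 2L-\ell_i-\sigma)=f(m_i+L,\ \ell_i+\sigma)$$

is at most $\ell_i$. So we can choose the centre $m_i$ such that $\langle m_i,\ell_i+\sigma\rangle$ saves at least $\sigma$. Number the chords so that (5) holds, and put

$$m=m_1,\qquad a=\ell_1+\sigma,\qquad b=L-\ell_1 .$$

By (5), we have $a,b\in[0,L]$, and $\langle m^+,b\rangle$ contains $\langle m_2,\ell_2+\sigma\rangle$. Hence both arcs of $(m,a,b)$ save at least $\sigma=a+b-L$. That is,

$$f(m,a)\le L-b,\qquad f(m^+,b)\le L-a .$$

Put $A=a-a(m)$ and $B=b-b(m)$, and suppose $A+B>0$. By symmetry assume $A\ge B$, so that $A\ge|B|$. Then

$$0<A\le f(m^+,b(m))-f(m^+,b)\le|B|\le A .$$

This is equality in (1) for the non-straight arc $\langle m^+,b\rangle$, contradicting Lemma 4(ii). So $A+B\le0$, and

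$$\sigma=a+b-L\le a(m)+b(m)-L\le\sigma^*.$$

By Corollary 2, some pair has $\sigma>0$, so $\sigma^*>0$. The optimal diameter is therefore $D=L-\sigma^*/2$, which proves (3).

The arcs of a maximizing triple have length at most $L$ and save $\sigma^*>0$, so its chords are shortcuts. By Lemma 1 they alternate, and all four named cycles have length $2D$. Finally, all four cycles contain $p$ and $s$, and this pair is diametral. Indeed, by (2) and (4), the paths $ps$, $prs$, $pqs$ and $pqrs$ of the $K_4$ have length $D$, and the only other simple path, $prqs$, has length $2L-D>D$.

### Step 4: The algorithm

Compute the parameters of all vertices in $O(n)$ time. After that, $f$ can be evaluated in $O(\log n)$ time. Regard the edges as intervals of the real line, repeated periodically. We maximize $a(m)+b(m)$ by sweeping $m$ from $0$ to $2L$, maintaining the edges that contain the four endpoints.

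*Start.* The function $a-\Phi_0(a)$ is nondecreasing by (1), and its only zero is $a(0)$. One evaluation therefore compares $a(0)$ with a given number. Binary search over the vertices finds the edges containing $\pm a(0)/2$ in $O(\log^2n)$ time. The edges containing $L/2\pm b(0)/2$ are found symmetrically.

*One round.* Suppose we have four edges containing the endpoints at $m=t$. Let $S$ be the set of balanced triples with $t\le m\le 2L$ whose endpoints lie on these edges. As $\gamma$ is affine on each edge, the compact set $S$ is defined by a constant number of linear inequalities and the two quadratic equations

$$f(m,a)^2=(L-b)^2,\qquad f(m^+,b)^2=(L-a)^2 .$$

In constant time, compute a maximizer of $a+b$ on $S$ and the largest value $t'$ of $m$ on $S$. By Step 2, $S$ consists of all balanced triples with $t\le m\le t'$.

If $t'=2L$, stop. Otherwise, again by Step 2, at least one endpoint is at the forward end of its edge when $m=t'$. Move each such endpoint to the next edge, and begin a new round at $t'$.

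Each endpoint goes once around $C$, so there are $O(n)$ rounds. The rounds cover $[0,2L]$, and the best triple found is optimal by Step 3. This proves the Main Theorem. ∎

## 5. The companion theorems

This section is not needed for the Main Theorem. Three other results of [1] have already been obtained:

- One shortcut never decreases the diameter of a cycle [1, Lemma 3.1], because it is idle for its own centre.
- Two shortcuts decrease it for every non-degenerate cycle [1, Theorem 3.2], by Corollary 2.
- Every point of a convex cycle is the endpoint $p$ of a balanced configuration [1, Theorem 4.1], by Step 2.

The remaining theorems concern non-convex cycles and paths.

**Theorem 5** ([1, Theorems 3.5 and 3.11]). *Every cycle other than a segment traversed twice has an optimal pair of shortcuts that alternate and whose bowtie and hourglass both have length twice the diameter.*

*Proof.* Take any pair of chords giving diameter $L-\sigma/2<L$. Describe them by arcs $\langle m_i,a_i\rangle$ with $a_i\le L$, numbered so that (5) holds. Both arcs save at least $\sigma$.

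Put $e=2|m_2-m_1^+|$, and replace the second arc by $\langle m_1^+,\min\{L,a_2+e\}\rangle$. By (1) its chord grows by at most $e$, so by (5) the two chords now have total length at most $L-\sigma$. The new arc still saves at least $\sigma$, because it either contains the old arc or has length $L$.

Now lengthen both arcs continuously about their midpoints, keeping their lengths at most $L$. Stop as soon as the chords have total length $L-\sigma$ or both arcs have length $L$. The savings remain at least $\sigma$. In either case the resulting triple satisfies

$$a+b\ge L,\qquad W=L+f(m,a)+f(m^+,b)\le 2L-\sigma .$$

Together with Lemma 1 and Corollary 2, this shows that a triple minimizing $W$ on the compact set $\{0\le m\le 2L,\ a,b\le L\le a+b\}$ is an optimal pair. Apply the construction to that pair. By Lemma 1 the result is again optimal, and $W$ equals twice its diameter. This $W$ is the length of its bowtie and of its hourglass. ∎

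**Theorem 6** ([1, Theorem 2.5 and Corollary 2.7]). *Let $\gamma:[0,\Lambda]\to\mathbb R^2$ be a unit-speed polygonal path with $n$ vertices, and put $h(t)=|\gamma(t)-\gamma(\Lambda-t)|$. There is a unique $t_0\in[0,\Lambda/2]$ with $4t_0+h(t_0)=\Lambda$. If $t$ minimizes $h$ on $[0,t_0]$, then the chord of $[t,\Lambda-t]$ is optimal. It can be found in $O(n)$ time.*

*Proof.* Let the arc $[x,\Lambda-y]$ have chord length $\ell$ and saving $2z$, so that $\Lambda=x+y+\ell+2z$. The augmented network is a cycle of length $2(\ell+z)$ with two tails, of lengths $x$ and $y$, attached at distance $\ell$ from each other. Its diameter is

$$\ell+\max\{x+y,\ x+z,\ y+z\}=\Lambda-z-\min\{x,y,z\}.$$

Let $t=\min\{x,y,z\}$. Enlarging the arc to $[t,\Lambda-t]$ does not decrease $z$ and leaves the minimum equal to $t$. So we may assume $x=y=t\le z$.

The diameter is then $(\Lambda+h(t))/2$, and the condition $t\le z$ reads $4t+h(t)\le\Lambda$. Since $h$ is $2$-Lipschitz, $4t+h(t)$ increases strictly on $[0,\Lambda/2]$ from $h(0)\le\Lambda$ to $2\Lambda$. The condition is therefore $t\le t_0$.

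Finally, $h^2$ is piecewise quadratic with $O(n)$ pieces, obtained by merging the vertex lists from the two ends. One scan finds $t_0$ and the minimum. ∎

**Scope.** Only the algorithms use that the curves are polygonal. The structural proofs apply unchanged to rectifiable curves, which is the generality claimed in [1].

Two auxiliary assertions of [1] are neither needed nor reproved here. One is its Corollary 3.13 on reflex vertices of non-convex cycles. The other is that the balanced endpoints move *strictly* forward and are determined by $p$ (Lemma 4.3 and Corollary 4.4). We parametrize by $m$ instead and allow endpoints to pause. They can in fact pause: in an equilateral triangle with unit sides, straight arcs of lengths $a\in[\tfrac12,1]$ and $\tfrac32-a$ meeting at a fixed corner are balanced.
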